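\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fw}{\,\overrightarrow{L}\,}
\newcommand{\bw}{\,\overleftarrow{L}\,}

\title{\large\bf A short proof of Voss's conjecture on bridges of longest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bridges of a longest cycle cannot be too large, since otherwise they would yield a longer cycle. Voss conjectured a sharp form of this principle in 1991: if disjoint bridges of a longest cycle $L$ in a $2$-connected graph induce a tree in the overlap graph, then their lengths sum to at most $|E(L)|/2$. Ma and Xu proved the conjecture in 2025. We give a short, self-contained proof, by an induction in which each step reroutes at most four cycles near a single arc of $L$.
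\end{abstract}

\section{Introduction}

Let $L$ be a cycle in a graph $G$. The \emph{$L$-bridges} of $G$ are the chords of $L$ and the subgraphs obtained by adding to a component of $G-V(L)$ all its edges to $L$. The vertices that a bridge shares with $L$ are its \emph{attachments}. Two bridges \emph{overlap} unless $L$ can be split into two paths, each carrying all attachments of one of the two bridges. This relation defines the \emph{overlap graph} $O_G(L)$ on the set of $L$-bridges.

Bridges are a standard tool for finding long cycles, the best known example being Tutte's proof~\cite{Tutte} that $4$-connected planar graphs are Hamiltonian. We refer to Bondy's survey~\cite{Bondy} and Voss's monograph~\cite{Voss} for background. Voss measured the size of a bridge as follows.

\begin{definition}
The {\bf length} $\lambda(B)$ of an $L$-bridge $B$ is the largest value of $|E(T)|$ over all trees $T\subseteq B$ whose set of leaves is the set of attachments of $B$.
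\end{definition}

He proposed the following bound (see also \cite[Conjecture~5.11]{Bondy}) and proved it for $k\le 3$.

\begin{conjecture}[Voss \cite{Voss}, p.~54]\label{conj}
Suppose that $L$ is a longest cycle of a $2$-connected graph $G$, and that the pairwise vertex-disjoint $L$-bridges $B_1,\dots,B_k$ induce a tree in $O_G(L)$. Then
\[
\sum_{i=1}^k\lambda(B_i)\le \lfloor |E(L)|/2\rfloor .
\]
\end{conjecture}

The general case was settled by Ma and Xu, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Ma and Xu \cite{MX}]\label{thm:main}
Conjecture~\ref{conj} is true for every $k\ge1$.
\end{theorem}

Like Ma and Xu, we deduce this from a covering statement. A \emph{system} on a cycle $L$ is a nonempty set $\T$ of pairwise vertex-disjoint trees, each of which has at least one edge, has no edge in $L$, and meets $L$ exactly in its leaves. These trees are the $L$-bridges of $L\cup\bigcup\T$, and we write $O(\T)$ for their overlap graph. Their leaves, the \emph{attachments} of $\T$, divide $L$ into paths called \emph{gaps}.

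A \emph{tour} of $\T$ is a cycle in $L\cup\bigcup\T$ that passes through every attachment and whose edges in each tree of $\T$, if there are any, form a single path. A tour either contains a given gap or has no edge in it; in the latter case it \emph{skips} the gap.

\begin{theorem}\label{thm:tours}
Let $\T$ be a system such that $O(\T)$ is a tree. Then there is a family $\D$ of tours of $\T$, with repetitions allowed, such that
\begin{itemize}
\item[\rm(T1)] every gap is skipped by exactly two members of $\D$;
\item[\rm(T2)] every edge of every tree of $\T$ lies in at least four members of $\D$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:tours}]
In each $B_i$ take a tree $T_i$ attaining $\lambda(B_i)$. As $G$ is $2$-connected, $T_i$ has at least two leaves. So the $T_i$ form a system whose overlap graph is a tree, and Theorem~\ref{thm:tours} provides a family $\D$. No $D\in\D$ is longer than $L$, and therefore
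\[
4\sum_{i=1}^k\lambda(B_i)\le\sum_{D\in\D}|E(D)\setminus E(L)|\le\sum_{D\in\D}|E(L)\setminus E(D)|=2|E(L)|.
\]
Since $\sum_i\lambda(B_i)$ is an integer, the bound follows.
\end{proof}

The idea of a covering with multiplicities two and four, and the count just given, are due to Ma and Xu~\cite{MX}, who work with the symmetric differences $L\triangle D$. We also borrow their choice of a shortest arc (Lemma~\ref{lem:arc} refines their Claim~1), and the tours that we add in the induction step correspond to cycles they use for one and two bridges. What differs is the induction. They strengthen the statement to one about directed cycles of four types at each attachment, bound the cuts of an auxiliary digraph, and glue together the families of two smaller graphs, with new vertices and edges in two of three cases. We pass to a single subgraph and make a local change. Theorem~\ref{thm:tours} needs no strengthening for this: a tour visits every attachment, so (T1) already determines how the family behaves there.

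Section~\ref{sec:pre} contains two lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:tours}. We close with some remarks in Section~\ref{sec:rem}.

\section{Preliminaries for the proof of Theorem~\ref{thm:tours}}\label{sec:pre}

Fix a clockwise direction on $L$. We write $a\fw b$ and $a\bw b$ for the clockwise and counterclockwise paths of $L$ from $a$ to $b$, and $aTb$ for the path from $a$ to $b$ in a tree $T$. These symbols are concatenated to describe walks.

The first lemma is folklore, familiar from the tree-doubling bound for the travelling salesman problem.

\begin{lemma}\label{lem:walk}
Let $T'$ be a subtree of a tree $T$, possibly a single vertex. A walk in $T$ that starts and ends in $T'$ and visits all leaves of $T$ outside $T'$ traverses every edge $e\in E(T)\setminus E(T')$ at least twice.
\end{lemma}

\begin{proof}
The component of $T-e$ disjoint from $T'$ contains a leaf of $T$, so the walk enters and leaves it.
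\end{proof}

The second lemma finds the place where we reduce. Since the trees of a system are disjoint, two of them overlap exactly when two leaves of one alternate around $L$ with two leaves of the other. We call a tree \emph{pendant} if it has degree one in the overlap graph.

\begin{lemma}\label{lem:arc}
Let $\T$ be a system with at least three attachments such that $O=O(\T)$ is a tree. Then there are a path $I\subseteq L$ and a tree $T\in\T$ with a leaf outside $I$ such that the attachments on $I$, in clockwise order, are either
\begin{itemize}
\item[\rm(a)] two leaves $v_1,v_2$ of $T$; or
\item[\rm(b)] $u_0,v_1,u_1,\dots,v_m,u_m$ with $m\ge1$, where the $v_j$ are leaves of $T$ and the $u_j$ are all the leaves of a pendant tree $S\ne T$.
\end{itemize}
\end{lemma}

\begin{proof}
If some gap has both ends in one tree $T$, let $I$ be this gap; it has form (a). Suppose there is no such gap, so that $|\T|\ge2$. Choose a pendant tree $S$ and a path $I\subseteq L$ containing all its leaves, with $I$ as short as possible over all such choices. The ends of $I$ are leaves of $S$. Let $T$ be the neighbor of $S$ in $O$.

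Suppose a third tree has a leaf on $I$, and let $K$ be its component in $O-T$. As $S$ is isolated in $O-T$, it is not in $K$ and overlaps no member of $K$. So each member of $K$ has all its leaves in one component of $L-V(S)$, and overlapping members use the same component. Hence one component of $L-V(S)$ contains the leaves of all members of $K$. It meets $I$, so it is a proper subpath of $I$. But a member of $K$ farthest from $T$ in $O$ is pendant, contrary to the choice of $I$. Thus only $S$ and $T$ have leaves on $I$. These leaves alternate by our assumption on gaps, so $I$ has form (b).

Some attachment lies outside $I$: in (a) because there are at least three, and in (b) because $u_m\fw u_0$ is not a gap. If $T$ had no leaf outside $I$, the trees meeting $I$ would have all their leaves on $I$ and would overlap none of the other trees. This is impossible since $O$ is connected.
\end{proof}

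\section{Proof of Theorem~\ref{thm:tours}}\label{sec:proof}

We use induction on the number $n$ of attachments.

\medskip
\noindent{\bf Basic step: $n=2$.}
Here $\T$ consists of one path, which forms a tour with each of the two gaps. Take each of these tours twice.

\medskip
\noindent{\bf Induction step: $n\ge3$.}
Apply Lemma~\ref{lem:arc}, and put $m=2$ in case (a). Let $T'$ be the subtree of $T$ whose leaves are $v_1$ and the leaves of $T$ outside $I$. Obtain $\T'$ from $\T$ by replacing $T$ with $T'$ and, in case (b), deleting $S$. The remaining trees other than $T$ have no leaf on $I$, so each of them overlaps $T'$ if and only if it overlaps $T$. Thus $O(\T')$ is isomorphic to $O(\T)$ or $O(\T)-S$, and is a tree. By induction, $\T'$ has a family $\D'$ of tours satisfying (T1) and (T2).

Let $x$ and $y$ be the attachments just before and just after $I$; possibly $x=y$. Call a gap of $\T$ \emph{local} if it has an end on $I$. The local gaps make up the two gaps $x\fw v_1$ and $v_1\fw y$ of $\T'$. A member of $\D'$ containing both of these is a tour of $\T$ that skips no local gap, and we keep it.

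Every tour of $\T'$ uses two of the three edges at $v_1$. So by (T1) exactly four members of $\D'$ remain: two \emph{left} tours, which skip $v_1\fw y$, and two \emph{right} tours, which skip $x\fw v_1$. They have the respective forms
\[
x\fw v_1\,T\,z\,P\,x\qquad\text{and}\qquad y\bw v_1\,T\,z\,P\,y,
\]
where the leaf $z\notin V(I)$ of $T$ and the path $P$ depend on the tour. The path $P$, which may be a single vertex, contains all attachments outside $I$. It has no edge in $T$, in $S$ or in a local gap. Consequently it avoids $S$, the non-leaf vertices of $T$, and the vertices of $L$ strictly between $x$ and $y$. We shall keep $P$ and reroute the rest of the tour through these vertices, visiting every attachment on $I$; the result is then a tour of $\T$. We form $\D$ by such reroutings and by adding some new tours.

\subsection{The path $I$ has form (a)}

Replace each left tour by $x\fw v_2\,T\,z\,P\,x$. Keep the right tours, which already pass through $v_2$. Add two copies of the tour $v_1\,T\,v_2\fw v_1$.

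The three local gaps $x\fw v_1$, $v_1\fw v_2$ and $v_2\fw y$ are now skipped precisely by the two right tours, the two added tours and the two rerouted left tours, respectively. Divide these six tours into two \emph{groups}, each with one tour of each kind.

\subsection{The path $I$ has form (b)}

For $0\le j\le m$, let $a_j$ be the gap just after $u_j$ and $b_j$ the gap just before $u_j$. These are all the local gaps. Replace the two left tours by
\begin{equation}\label{eq:reroute}
x\fw u_{i-1}\,S\,u_m\bw v_i\,T\,z\,P\,x,
\end{equation}
taking $i=1$ for one and $i=m$ for the other. For each $1\le j<m$, add the tour
\begin{equation}\label{eq:new}
u_{j-1}\,S\,u_j\bw v_j\,T\,v_{j+1}\fw u_{j-1}.
\end{equation}
These $m+1$ tours form the first \emph{group}; see Figure~\ref{fig}. The local gaps skipped by \eqref{eq:reroute} are $a_{i-1},a_m$, and those skipped by \eqref{eq:new} are $a_{j-1},a_j$. So the group skips the pairs
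\[
\{a_0,a_1\},\ \{a_1,a_2\},\ \dots,\ \{a_{m-1},a_m\},\ \{a_m,a_0\},
\]
that is, each $a_j$ exactly twice and no $b_j$. Its paths in $S$ form the closed walk $u_0Su_1S\cdots Su_mSu_0$, which traverses every edge of $S$ at least twice by Lemma~\ref{lem:walk}.

\begin{figure}[ht]
\centering
\newcommand{\arcbase}{%
\draw[dotted] (0,0)--(6,0);
\foreach \p in {0,...,6} {\node[circle,fill,inner sep=1.3pt] at (\p,0) {};}
\node[below] at (0,0) {$x$}; \node[below] at (1,0) {$u_0$};
\node[above] at (2,0) {$v_1$}; \node[below] at (3,0) {$u_1$};
\node[above] at (4,0) {$v_2$}; \node[below] at (5,0) {$u_2$};
\node[below] at (6,0) {$y$};}
\begin{tikzpicture}[x=0.65cm,y=1cm,font=\footnotesize]
\begin{scope}
\draw[very thick] (0,0)--(1,0) (2,0)--(5,0);
\draw[very thick,blue] (1,0) .. controls (1,1.3) and (5,1.3) .. (5,0);
\draw[very thick,red] (2,0)--(2,-0.9) node[below,black] {$z$};
\arcbase
\end{scope}
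\begin{scope}[xshift=5.2cm]
\draw[very thick] (0,0)--(1,0) (2,0)--(3,0) (4,0)--(6,0);
\draw[very thick,blue] (1,0) .. controls (1,1) and (3,1) .. (3,0);
\draw[very thick,red] (2,0) .. controls (2,-1) and (4,-1) .. (4,0);
\arcbase
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw[very thick] (0,0)--(3,0) (4,0)--(5,0);
\draw[very thick,blue] (3,0) .. controls (3,1) and (5,1) .. (5,0);
\draw[very thick,red] (4,0)--(4,-0.9) node[below,black] {$z'$};
\arcbase
\end{scope}
\end{tikzpicture}
\caption{The first group when $m=2$: the tours \eqref{eq:reroute} with $i=1$, \eqref{eq:new} with $j=1$, and \eqref{eq:reroute} with $i=2$. Paths in $S$ are drawn above $L$ and paths in $T$ below it. Skipped gaps are dotted.}
\label{fig}
\end{figure}

The second group is the mirror image of the first. Replace the two right tours by $y\bw u_i\,S\,u_0\fw v_i\,T\,z\,P\,y$, with $i=1$ for one and $i=m$ for the other, and add $u_{j+1}\,S\,u_j\fw v_{j+1}\,T\,v_j\bw u_{j+1}$ for each $1\le j<m$. This group skips each $b_j$ exactly twice and no $a_j$, and it too covers every edge of $S$ at least twice. Hence (T2) holds for $S$.

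\subsection{Verification of (T1) and (T2)}

In both cases every local gap is skipped exactly twice. The rerouted tours retain their paths $P$, while the added tours contain all non-local gaps and use no tree other than $S$ and $T$. So (T1) for the non-local gaps and (T2) for the other trees are inherited from $\D'$.

It remains to check (T2) for $T$. Each of the two groups takes the place of two old tours, whose paths in $T$ were, say, $zTv_1$ and $v_1Tz'$. The paths in $T$ of the members of the group form the walk
\[
z\,T\,v_1\,T\,v_2\,T\cdots T\,v_m\,T\,z'.
\]
This is $zTv_1$ followed by a walk from $v_1$ to $z'$, and the latter contains $v_1Tz'$. So every edge of $T'$ lies in at least as many tours as before, hence in at least four. By Lemma~\ref{lem:walk}, each of the two groups covers every other edge of $T$ at least twice. This proves Theorem~\ref{thm:tours}. \qed

\section{Concluding remarks}\label{sec:rem}

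The covering theorem of Ma and Xu \cite[Theorem~4]{MX} asks for cycles $C$ that cover each edge of $L$ exactly twice and each tree edge at least four times, with every $L\triangle C$ a cycle. Theorem~\ref{thm:main} does not need $C$ itself to be a cycle, but our construction gives this as well, with $C=L\triangle D$ for $D\in\D$. In the basic step and for an added tour, $L\triangle D$ is a cycle made of one gap and one tree path, or of two of each. When a left tour $D$ is rerouted, the portion $y\bw v_1\,T\,z$ of the cycle $L\triangle D$ becomes $y\bw v_2\,T\,z$ in case (a), and $y\bw u_m\,S\,u_{i-1}\fw v_i\,T\,z$ in case (b). The rest of $L\triangle D$ is unchanged and has no edge in $S$, $T$ or a local gap, so the result is again a cycle. Right tours are handled symmetrically.

Finally, the bound in Theorem~\ref{thm:main} is attained for every cyclic arrangement of the attachments. Place the $n$ attachments at alternate vertices of a cycle $L$ of length $2n$, and make each bridge a star with a new center. The graph is bipartite with the attachments as one class, so $L$ is a longest cycle, and the lengths of the bridges sum to $n$.

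\end{document}
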